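# Zero sound beyond the ring-diagram approximation in heavy–light Fermi-Fermi mixtures of dipolar and non-dipolar atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normal state of a homogeneous mixture of heavy dipolar and light non-dipolar Fermi atoms is studied at zero temperature. For a large mass ratio at comparable partial pressures, we sum the leading diagrams to all orders in both interactions. The stability boundary is then fixed by the exact compressibility of the pure dipolar gas, and the fast density response obeys a two-parameter equation on the light Fermi surface. In the same limit, the ring-diagram approximation gives a zero sound exponentially close to the particle-hole continuum, with exponentially small weight. We show that this fails at leading order. In every direction there is an undamped sound whose distance from the continuum and whose weight remain finite. Its speed is anisotropic, lies below the bare Fermi velocity $v_{2F}$ of the light atoms, and decreases as the inter-species interaction grows. It stays above $v_{2F}/\sqrt{21}$ throughout the stable phase.

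## I. Introduction

Degenerate Fermi gases of magnetic atoms are available in experiments [1,2], and their Fermi surface deformation [3] has been observed [2]. An anisotropic zero sound has been predicted for them [4,5]. These atoms have also been mixed with non-dipolar fermions, in the Dy-K [6], Cr-Li [7] and Er-Li [8] systems. In all three the dipolar species is much the heavier.

Miyakawa, Nakano and Yabu [9] obtained the stability diagrams and the zero sound of such mixtures from ring diagrams built on a variational Hartree-Fock state. They studied the sound in the nearly mass-balanced Dy-Yb system, found that its speed grows with the scattering length, and expected similar behavior for other mass ratios. The same approximation had been applied to non-dipolar mixtures by Yin [10], who found a speed above both Fermi velocities, and to Bose-Fermi mixtures [11]. Beyond ring diagrams, zero sound has been treated perturbatively for the contact gas with equal masses [12]. Baranov, Lobo and Shlyapnikov [13] showed that the expansion parameter of a heavy–light mixture is enhanced by the mass ratio, and computed the effective masses to lowest order in it.

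In the present paper we treat this enhanced parameter and the dipolar interaction to all orders, using the mass ratio as the only small quantity. The interaction that ring diagrams retain for the fast sound vanishes in this limit, while an exchange interaction that they omit stays of order one. The method is adapted from the electron-phonon theory of Migdal [14] and of Prange and Kadanoff [15], and related kinetic equations occur for critical Fermi surfaces [16]. A general existence argument for zero sound in isotropic Fermi liquids is due to Mermin [17]. Our contribution is the controlled limit for the mixture and the quantitative results on its anisotropic sound.

In Sec. II we derive the density correlation function by diagrammatic power counting, at the level of rigor of Migdal's theorem. In Sec. III we obtain the stability condition. In Sec. IV we prove the properties of the sound and of the impulse response from the equations of Sec. II, with no further approximation. Section V gives a summary and the limits of validity.

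## II. Formalism

We use the model of Ref. [9], with $\hbar=1$ and unit volume:

$$
H=\sum_{i,\mathbf k}\frac{k^2}{2m_i}c^\dagger_{i\mathbf k}c_{i\mathbf k}+\frac12\sum_{\mathbf p}V_{dd}(\mathbf p):\!\rho_{1\mathbf p}\rho_{1,-\mathbf p}\!:+\,g\sum_{\mathbf p}\rho_{1\mathbf p}\rho_{2,-\mathbf p}. \tag{1}
$$

Species 1 is dipolar and polarized along $z$, and $\rho_{i\mathbf p}$ are the density operators. The couplings are $V_{dd}=4\pi d^2(\hat p_z^2-\frac13)$ and $g=2\pi a_s(m_1+m_2)/m_1m_2$, and the dipolar length is $a_{dd}=m_1d^2/3$. We define

$$
k_{iF}=(6\pi^2n_i)^{1/3},\quad v_{iF}=\frac{k_{iF}}{m_i},\quad E_i=\frac{k_{iF}^2}{2m_i},\quad N_i=\frac{m_ik_{iF}}{2\pi^2},
$$

and the ratios $r_m=m_2/m_1$, $r_k=k_{2F}/k_{1F}$ and $r_v=v_{1F}/v_{2F}=r_m/r_k$. The dimensionless inter-species coupling is

$$
\gamma=g^2N_1N_2=\frac{r_k}{\pi^2}\Big(\sqrt{r_m}+\frac1{\sqrt{r_m}}\Big)^2(k_{1F}a_s)^2. \tag{2}
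$$

We let $r_m\to0$ at fixed $\gamma$, fixed $k_{1F}a_{dd}$, and fixed pressure ratio $n_2E_2/n_1E_1=r_k^5/r_m$. Then

$$
r_k\sim r_m^{1/5},\qquad r_v\sim r_k^4,\qquad k_{1F}a_s\sim r_k^2. \tag{3}
$$

The pure dipolar gas is assumed to be a stable normal Fermi liquid, with chemical potential $\mu_1$ and exact density response $\chi$. For $p\ll k_{1F}$, the compressibility and $f$-sum rules [18] give

$$
\chi(\mathbf p,0)=\frac{-1}{\partial\mu_1/\partial n_1+V_{dd}(\mathbf p)},\qquad
\chi(\mathbf p,\omega)\simeq\frac{n_1p^2}{m_1\omega^2}\quad(|\omega|\gg v_{1F}p). \tag{4}
$$

By Landau's kinetic equation, its connected $j$-point density correlators are of order $n_1E_1^{1-j}$ and depend on frequencies through $\omega/v_{1F}p$. They fall off as in Eq. (4) when a large frequency passes through them.

**Selection of diagrams.** We expand in $g$ and keep the dipolar interaction to all orders. Each diagram is a graph with two kinds of nodes: connected correlators of the pure dipolar gas, and loops or open lines of light atoms. Every edge is a factor $g$ and joins nodes of different kinds. Uniform Hartree terms are absorbed in the chemical potentials.

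Consider first momenta of order $k_{2F}$, and write $P\sim n_1E_1\sim n_2E_2$. A closed node of species $i$ with $j$ legs is of order $PE_i^{-j}$. Fixed $\gamma$ means $g\sim E_1E_2/P$, so the energies $E_i$ cancel between nodes and edges. A graph with $V$ nodes and $I$ edges has $L=I-V+1$ independent cycles and carries the factor $P^{V-I}=P^{1-L}$. Open lines and external legs change only the overall prefactor.

Every cycle passes through a dipolar node, so its frequency is confined to

$$
\omega_h=k_{2F}v_{1F}=2r_vE_2 .
$$

Its integral therefore gives $k_{2F}^3\omega_h\sim r_vP$. Hence each cycle costs a factor $r_v$.

To include larger momenta, choose the cycle variables among the light propagators. This is possible because cutting all of them leaves no cycle. If one has $k_{2F}\ll p\lesssim k_{1F}$, the integration volume grows by $(p/k_{2F})^4$ and the propagator falls by $(k_{2F}/p)^2$. The cost is then at most $r_v/r_k^2\sim r_k^2$. Another cycle sharing a dipolar node with this one may reach the frequency $E_1$, at a cost $E_1/E_2\sim r_k^3$. Momenta $p\gg k_{1F}$ build up the scattering length already contained in $g$. Thus tree graphs dominate, with relative corrections of order $r_k^2$ up to logarithms.

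As in Migdal's theorem, this counting has two exceptions at the light Fermi surface.

1. The one-cycle self-energy is of order $\omega_h$, but it also varies on the scale $\omega_h$. Its frequency derivative is of order one.
2. For small external $(\mathbf q,\omega)$, the propagators $G(k)G(k+q)$ reach their poles together. A cycle through this pair gives $\omega/(\omega-\mathbf v\cdot\mathbf q)$ instead of $r_v$.

We therefore keep the one-cycle self-energy and the ladder formed by such pairs. Any further insertion adds an ordinary cycle, except for forward, backward and Cooper configurations inside a rung, whose solid angle vanishes with $r_v$. Loops at generic momenta are unchanged by a self-energy independent of $|\mathbf k|$ [14].

**Induced interaction.** The tree graphs joining two light lines sum to an attraction $-W$, where

$$
W=\frac{-g^2\chi}{1-g^2\chi\Pi_0}. \tag{5}
$$

Here $\Pi_0$ is the free light bubble. At frequencies of order $\omega_h$ it is static, $\Pi_0=-N_2[1-\ell(x)]$, with $x=p/2k_{2F}$ and

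$$
\ell(x)=\frac12-\frac{1-x^2}{4x}\ln\Big|\frac{1+x}{1-x}\Big| .
$$

For $x\le1$ we have $\ell=\sum_{n\ge1}x^{2n}/(4n^2-1)$, and hence

$$
x^2/3\le\ell(x)\le x^2/2. \tag{6}
$$

For two points on the light Fermi surface, put $\hat{\mathbf k}-\hat{\mathbf k}'=2x\hat{\mathbf p}$. Equations (4) and (5) give

$$
w(\hat{\mathbf k},\hat{\mathbf k}')\equiv N_2W(\mathbf p,0)=\frac1{\delta+D\hat p_z^2+\ell(x)}, \tag{7}
$$

$$
\delta=\frac1\gamma\Big(N_1\frac{\partial\mu_1}{\partial n_1}-\frac2\pi k_{1F}a_{dd}\Big)-1,\qquad D=\frac{6k_{1F}a_{dd}}{\pi\gamma}. \tag{8}
$$

We take $\delta>0$, which is the stability condition (Sec. III). Let $\langle\cdot\rangle$ be the average over the unit sphere, and define

$$
(Kf)(\hat{\mathbf k})=\langle w(\hat{\mathbf k},\hat{\mathbf k}')f(\hat{\mathbf k}')\rangle_{\hat{\mathbf k}'},\qquad \lambda=K1,\qquad B=1+\lambda-K .
$$

Then $B1=1$, and for real $f$

$$
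\langle fBf\rangle=\langle f^2\rangle+\tfrac12\big\langle\!\big\langle w\,[f(\hat{\mathbf k})-f(\hat{\mathbf k}')]^2\big\rangle\!\big\rangle. \tag{9}
$$

**Correlation function.** Write $G^{-1}=i\varepsilon-\xi-\Sigma$, with $\xi$ the kinetic energy measured from the Fermi surface and $\Sigma=\int WG$. Since $W$ confines frequencies to $\omega_h\ll E_2$, we integrate over $\xi$ first, using $\int d\xi\,G=-i\pi\,\mathrm{sgn}\,\varepsilon$. Apart from a negligible shift of the Fermi surface,

$$
\Sigma=-\frac{iN_2}{2}\int_{-\varepsilon}^{\varepsilon}d\Omega\,\langle W(\mathbf k-\mathbf k',i\Omega)\rangle_{\hat{\mathbf k}'}\simeq-i\varepsilon\,\lambda(\hat{\mathbf k})\qquad(|\varepsilon|\ll\omega_h). \tag{10}
$$

The effective mass is thus $m_2[1+\lambda(\hat{\mathbf k})]$.

As a check, Eq. (10) at order $g^2$ needs only $r_v\ll1$. For $d=0$ and $k_{1F}=k_{2F}$ one has $\chi=-N_1(1-\ell)$, so $\lambda=\gamma\int_0^12x(1-\ell)\,dx=\gamma(1+2\ln2)/3$. This agrees with Eqs. (32) and (33) of Ref. [13].

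Now take an external momentum $q\ll k_{2F}$ and frequency $0<\Omega\ll\omega_h$. Put $c=\hat{\mathbf k}\cdot\hat{\mathbf q}$ and $\sigma=i\Omega/v_{2F}q$. The $\xi$ integral of the singular pair vanishes unless $-\Omega<\varepsilon<0$, and the residue gives

$$
\int\frac{d\varepsilon}{2\pi}\int d\xi\;G(k+q)G(k)=\frac{\sigma}{\sigma(1+\lambda)-c}.
$$

Let $h$ be this expression multiplied by the density vertex $\Gamma$. The ladder equation $\Gamma=1+Kh$ becomes $(\sigma B-c)h=\sigma$. States away from the Fermi surface add the unrenormalized static term $-N_2$, so the dressed light bubble is

$$
\tilde\Pi=N_2\big[-1+\sigma\langle(\sigma B-c)^{-1}1\rangle\big]. \tag{11}
$$

At $q=0$ we get $h=1$ and $\tilde\Pi=0$, as particle conservation requires. We continue to real frequencies by $\sigma\to(\omega+i0)/v_{2F}q$.

The full light response is $\Pi^{22}=\tilde\Pi/(1-g^2\chi\tilde\Pi)$. For $\sigma$ of order one, Eq. (4) gives $g^2N_2\chi\simeq\gamma r_v^2/3\sigma^2\to0$. The fast response is therefore $\Pi^{22}=\tilde\Pi$. The ring-diagram approximation keeps the vanishing term $g^2\chi$ and sets $B=1$.

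## III. Stability of heavy–light mixtures

The static responses are given by tree graphs and share the denominator $1-g^2\chi\Pi_0$. For $p\ll k_{1F}$ it is a positive multiple of $\delta+D\hat p_z^2+\ell(x)$. For $p\gg k_{2F}$ it tends to one, because $\Pi_0$ falls as $p^{-2}$. Since $\ell>0$ for $p>0$, the first zero appears at $p\to0$ with $\mathbf p$ perpendicular to the dipoles.

The shape of the light Fermi surface brings no additional instability. Comparison of $\sigma B\nu=c\nu$ with Landau's equation [18] identifies the Landau operator $\mathcal F$ through $1+\mathcal F=B^{-1}(1+\lambda)$. The Pomeranchuk condition is then $B>0$, which holds by Eq. (9).

The mixture is therefore locally stable for $\delta>0$, that is,

$$
\frac{r_k}{\pi^2}\Big(\sqrt{r_m}+\frac1{\sqrt{r_m}}\Big)^2(k_{1F}a_s)^2<N_1\frac{\partial\mu_1}{\partial n_1}-\frac2\pi k_{1F}a_{dd}. \tag{12}
$$

In the limit (3) this holds to all orders in $k_{1F}a_{dd}$. The condition of Ref. [9] has the same form, with a variational band curvature in place of $N_1\partial\mu_1/\partial n_1$.

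Equation (12) includes dipolar exchange, relaxation of the Fermi surface, and correlations. The Hartree-Fock chemical potential of Ref. [4] gives $N_1\partial\mu_1/\partial n_1\simeq1-(56/45\pi^2)(k_{1F}a_{dd})^2$. The correlation energy is negative and of the same order [19], so it lowers the boundary further.

## IV. Dynamical properties of heavy–light mixtures

### A. Undamped zero sound

We first record the ring-diagram prediction. Its eigenvalue equation is $1=(V_{dd}+g^2\Pi_0)\Pi_0^{11}$, where $\Pi_0^{11}$ is the dipolar bubble [9]. Near the light continuum, $\Pi_0\simeq\frac12N_2\{\ln[2/(\sigma-1)]-2\}$ and $\Pi_0^{11}\simeq N_1r_v^2/3$, up to a band-mass factor of order one. Thus

$$
\ln\frac1{\sigma_{\rm ring}-1}\simeq\frac6{\gamma r_v^2}. \tag{13}
$$

For Er-Li at equal partial pressures, $r_v\simeq0.07$ and the right-hand side exceeds $10^3$. Such a mode could not be distinguished from the continuum.

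The modes of Eq. (11) instead solve

$$
\sigma B\nu=c\,\nu. \tag{14}
$$

The spectrum is real because $B\ge1$. The kernel $w$ is bounded, so $K$ is compact. By Weyl's theorem [20] the particle-hole continuum is $|\sigma|\le\sigma_e$. Its edge and the top of the spectrum are

$$
\sigma_e=\max_{\hat{\mathbf k}}\frac{c}{1+\lambda},\qquad
\sigma_0=\sup_\nu\frac{\langle c\nu^2\rangle}{\langle\nu B\nu\rangle}. \tag{15}
$$

For $F>0$, let $y(F)>1$ solve Landau's equation $\frac y2\ln\frac{y+1}{y-1}=1+\frac1F$, and put $S(F)=y(F)/(1+F)$. Define also $\lambda_{tr}=3\langle cBc\rangle-1$. The following statements hold **for every $\delta>0$, every $D\ge0$ and every direction $\hat{\mathbf q}$**.

**(i)** $\sigma_0$ is a nondegenerate eigenvalue with a positive eigenfunction. It describes an undamped sound of speed $\sigma_0v_{2F}$, and its distance from the continuum obeys

$$
1-\frac{\sigma_e}{\sigma_0}\ \ge\ \exp\Big[-2\Big(\delta+D+\frac12\Big)\Big(1+\frac1\delta+\frac{8D}{\delta^2}\Big)\Big]. \tag{16}
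$$

Unlike Eq. (13), this bound does not contain the mass ratio.

**(ii)** The speed satisfies

$$
S\Big(\frac1\delta\Big)\le\sigma_0\le S\Big(\frac1{\delta+D+1/2}\Big)<1,\qquad
\sigma_0\ge\frac1{\sqrt{3(1+\lambda_{tr})}}\ge\frac1{\sqrt{21}}. \tag{17}
$$

**(iii)** At fixed densities and dipole moment, $\sigma_0$ decreases strictly with $a_s^2$.

*Proof of (i).* Equations (6) and (7) give $w_-\le w\le1/\delta$, with $w_-=1/(\delta+D+\frac12)$. For $\sigma>\sigma_e$, the function $M_\sigma=1+\lambda-c/\sigma$ is strictly positive, and

$$
B-c/\sigma=M_\sigma^{1/2}(1-T_\sigma)M_\sigma^{1/2},\qquad T_\sigma=M_\sigma^{-1/2}KM_\sigma^{-1/2}.
$$

By Eq. (15), $\sigma\ge\sigma_0$ is equivalent to $T_\sigma\le1$. Testing $T_\sigma$ on the function $M_\sigma^{-1/2}$ shows that this requires

$$
w_-\langle1/M_\sigma\rangle\le1. \tag{18}
$$

To bound $M_\sigma$ from above, move $\hat{\mathbf k}$ along a great circle at unit speed, and apply the same rotation to the integration variable $\hat{\mathbf k}'$ in $\lambda$. Then $x$ is unchanged, while $u=\hat p_z$ satisfies $|u|,|\dot u|,|\ddot u|\le1$. Using $Du^2w\le1$, we find

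$$
\ddot w=-2D(\dot u^2+u\ddot u)w^2+8D^2u^2\dot u^2w^3\le Dw^2(6\dot u^2-2u\ddot u)\le8D/\delta^2 .
$$

Hence $\ddot\lambda\le8D/\delta^2$. Also $\ddot c=-c$ and $c/\sigma_e\le1+\lambda\le1+1/\delta$. The second derivative of $M_{\sigma_e}$ along any great circle is therefore at most

$$
C=1+1/\delta+8D/\delta^2 .
$$

The function $M_{\sigma_e}$ is nonnegative and vanishes where the maximum in Eq. (15) is attained. At angular distance $\vartheta$ from that point, $M_{\sigma_e}\le C\vartheta^2/2$. With $\Delta=1-\sigma_e/\sigma$,

$$
M_\sigma=M_{\sigma_e}+\frac{c\,\Delta}{\sigma_e}\le C\Big(\frac{\vartheta^2}2+\Delta\Big). \tag{19}
$$

We use $\sin\vartheta\ge\vartheta(1-\vartheta^2/6)$ and substitute $t=\vartheta^2/2$:

$$
\langle1/M_\sigma\rangle\ge\frac1{2C}\int_0^3\frac{1-t/3}{t+\Delta}\,dt\ge\frac{\ln(3/\Delta)-1}{2C}.
$$

With Eq. (18), every $\sigma>\sigma_e$ with $\sigma\ge\sigma_0$ has $\Delta\ge e^{-2C/w_-}$. This forces $\sigma_0>\sigma_e$, and taking $\sigma=\sigma_0$ gives Eq. (16).

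The largest eigenvalue of the compact operator $T_{\sigma_0}$ equals one. Otherwise $B-c/\sigma_0$ would be bounded below by a positive constant, contradicting Eq. (15). The kernel of $T_{\sigma_0}$ is strictly positive, so the Perron-Frobenius theorem [20] makes this eigenvalue simple, with a positive eigenfunction $\phi$. Then $\nu=M_{\sigma_0}^{-1/2}\phi$ solves Eq. (14). ∎

*Proof of (ii) and (iii).* By Eqs. (9) and (15), $\sigma_0$ cannot increase when $w$ increases pointwise. For a constant kernel $w=F$, Eq. (14) gives $\nu\propto(1+F-c/\sigma)^{-1}$ and $\sigma_0=S(F)$. The bounds on $w$ then give the first two inequalities in Eq. (17). Any eigenfunction has $\langle c\nu^2\rangle<\langle\nu^2\rangle\le\langle\nu B\nu\rangle$, so $S(F)<1$.

Next, the trial function $\nu=1+bc$ gives

$$
\sigma_0\ge\frac{2b/3}{1+b^2(1+\lambda_{tr})/3},
$$

whose maximum over $b$ is $[3(1+\lambda_{tr})]^{-1/2}$. For independent uniform $\hat{\mathbf k}$ and $\hat{\mathbf k}'$, the variable $x^2$ is uniform on $[0,1]$, and $\hat{\mathbf p}$ is uniform and independent of $x$. Equation (9) therefore gives

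$$
\lambda_{tr}=6\,\big\langle\!\big\langle w\,x^2(\hat{\mathbf p}\cdot\hat{\mathbf q})^2\big\rangle\!\big\rangle\le6, \tag{20}
$$

because $wx^2\le3$ by Eq. (6).

Finally, $w=g^2N_2/[\partial\mu_1/\partial n_1+V_{dd}-g^2N_2(1-\ell)]$ increases strictly with $g^2$. The eigenfunction at a larger $g^2$ is not constant, since $\langle c\nu^2\rangle>0$. Used as a trial function at a smaller $g^2$, it gives a strictly larger quotient in Eq. (15). ∎

**Weak coupling.** Put $\kappa=1/(1+\delta)\propto a_s^2$ and $\alpha=\kappa D$, which is independent of $a_s$. Then $w=\kappa/(1+\alpha\hat p_z^2)+O(\kappa^2)$. We show that $\sigma_0=1-\lambda(\hat{\mathbf q})+O(\kappa^2)$.

The lower bound follows from $\sigma_0>\sigma_e\ge1/[1+\lambda(\hat{\mathbf q})]$. For the upper bound, $|\dot w|\le2Dw^2=O(\kappa)$ implies $\lambda(\hat{\mathbf k})\ge\lambda(\hat{\mathbf q})-b_1\kappa\vartheta$. Here $\vartheta$ is measured from $\hat{\mathbf q}$ and $b_1$ is a constant. Choose

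$$
1/\sigma=1+\lambda(\hat{\mathbf q})-(1+\pi^2b_1^2/4)\kappa^2 .
$$

Since $1-c\ge2\vartheta^2/\pi^2$, for small $\kappa$ we have $M_\sigma\ge\vartheta^2/\pi^2+\kappa^2$. Thus $\|T_\sigma\|\le\langle1/M_\sigma\rangle/\delta=O(\kappa\ln\kappa^{-1})<1$, and $\sigma_0\le\sigma$.

To evaluate $\lambda$, we change variables from $\hat{\mathbf k}'$ to $\hat{\mathbf p}$, with $x=|\hat{\mathbf p}\cdot\hat{\mathbf k}|$:

$$
\lambda(\hat{\mathbf k})=\frac1{2\pi}\int d\Omega_{\mathbf p}\,\frac{x}{\delta+D\hat p_z^2+\ell(x)}. \tag{21}
$$

The speeds along and across the dipoles are, up to $O(\kappa^2)$,

$$
\sigma_0^{\parallel}=1-\kappa\frac{\ln(1+\alpha)}\alpha,\qquad
\sigma_0^{\perp}=1-\frac{2\kappa}{1+\sqrt{1+\alpha}}. \tag{22}
$$

The sound is faster along the dipoles. Both its shift and its anisotropy are of order $a_s^2$, whereas in Eq. (13) both are exponentially small.

**Near the stability boundary.** Equation (16) becomes weak for small $\delta$, so we treat $\delta\to0$ separately. This limit is taken after $r_m\to0$.

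Set $\delta=0$ and replace $\ell$ by $bx^2$ in Eq. (21). Choose the polar axis normal to the plane of $\hat{\mathbf k}$ and $\hat{\mathbf z}$. The polar angle drops out of the integrand, leaving

$$
J_b(\theta_{\mathbf k})=\int_{-\pi/2}^{\pi/2}\frac{\cos\varphi\,d\varphi}{b\cos^2\varphi+D\cos^2(\varphi-\theta_{\mathbf k})},
$$

where $\theta_{\mathbf k}$ is the angle between $\hat{\mathbf k}$ and $\hat{\mathbf z}$. By Eq. (6), $J_{1/2}\le\lambda\le J_{1/3}$ at $\delta=0$.

For $D>0$ the effective mass therefore stays finite except at the two poles. There Eq. (21) gives $\lambda=\ln(1/\delta)/(D+\frac13)+O(1)$. A similar restriction of critical behavior to isolated points is known for nematic metals coupled to a lattice [21]. For $D=0$ the divergence covers the whole Fermi surface, so $\sigma_e\to0$ while $\sigma_0\ge1/\sqrt{21}$.

The Cauchy-Schwarz inequality and $\int_{-\pi/2}^{\pi/2}\sqrt{\cos\varphi}\,d\varphi=2.396\ldots$ give $J_{1/2}>7.3/(1+2D)$ at every angle. For $\hat{\mathbf q}=\hat{\mathbf z}$, the integrand of Eq. (20) is at most $x^2\hat p_z^2/(D\hat p_z^2+x^2/3)$. This is concave in $(x^2,\hat p_z^2)$, whose mean is $(\frac12,\frac13)$, so Jensen's inequality gives $\lambda_{tr}\le6/(1+2D)$. Since $\lambda$ increases monotonically as $\delta\to0$, we obtain in that limit

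$$
\sigma_e\le\Big(1+\frac{7.3}{1+2D}\Big)^{-1},\qquad
\sigma_0^\parallel\ge\Big(3+\frac{18}{1+2D}\Big)^{-1/2}. \tag{23}
$$

The value $k_{1F}a_{dd}=0.25$ used for Er in Ref. [9] corresponds to $D\simeq0.6$ at the boundary. For $D=0.6$, Eqs. (17) and (23) give

$$
\sigma_e<0.232,\qquad0.299<\sigma_0^\parallel<0.55 . \tag{24}
$$

The sound then lies at least 28% above the continuum edge, and its speed is at most 55% of the ring-diagram value.

### B. Density fluctuations induced by an impulsive perturbation

The operator $B^{-1}c$ is self-adjoint for the scalar product $\langle fBf'\rangle$. Let $\varrho$ be its spectral measure for the constant function. It is a probability measure because $B1=1$, and it is even by the symmetry $\hat{\mathbf k}\to-\hat{\mathbf k}$. Equation (11) becomes

$$
\Pi^{22}=N_2\int d\varrho(\sigma')\,\frac{\sigma'}{\sigma-\sigma'}. \tag{25}
$$

Consider a Bragg pulse $U_0\cos(\mathbf q\cdot\mathbf r)$ times a delta function at $t=0$, as in Ref. [9]. On the time scale $1/v_{2F}q\gg1/\omega_h$, the heavy atoms do not respond at leading order. The Fourier transform of Eq. (25) gives

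$$
\delta n_2=-U_0N_2v_{2F}q\,\cos(\mathbf q\cdot\mathbf r)\int d\varrho(\sigma)\,\sigma\sin(\sigma v_{2F}qt).
$$

The zero sound contributes two counter-propagating waves, each of amplitude

$$
A_2=U_0N_2v_{2F}q\,\sigma_0z_0,\qquad z_0=\frac{\langle\nu\rangle^2}{\langle\nu B\nu\rangle}.
$$

To bound the weight $z_0$, note that $M_{\sigma_0}\nu=K\nu\le\langle\nu\rangle/\delta$. Equation (19) gives $M_{\sigma_0}\ge c\Delta/\sigma_e$, with $\Delta=1-\sigma_e/\sigma_0$. Hence $c\nu\le\sigma_e\langle\nu\rangle/(\delta\Delta)$. Inserting this in $\langle\nu B\nu\rangle=\langle c\nu^2\rangle/\sigma_0$, we obtain

$$
z_0\ge\delta\,\frac{\sigma_0-\sigma_e}{\sigma_e}>0. \tag{26}
$$

The mode is thus visible in the density in every direction. In the ring-diagram approximation its weight contains the factor $\sigma_{\rm ring}-1$ and vanishes exponentially in the limit (3).

Near the stability boundary a sum rule is more informative. The energy-weighted strength of Eq. (25) is proportional to

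$$
\int\sigma^2d\varrho=\langle cB^{-1}c\rangle\ge\frac{\langle c^2\rangle^2}{\langle cBc\rangle}=\frac1{3(1+\lambda_{tr})}.
$$

The interval $|\sigma|\le\sigma_e$ contributes at most $\sigma_e^2$. The undamped modes outside it therefore carry at least the fraction

$$
1-3(1+\lambda_{tr})\,\sigma_e^2 \tag{27}
$$

of this low-frequency strength. In the example of Eq. (24) the fraction exceeds 39%. For $D=0$ it tends to one as $\delta\to0$.

## V. Summary

We have obtained the stability condition and the fast density response of heavy–light mixtures of dipolar and non-dipolar Fermi atoms, at leading order in the mass ratio and to all orders in both couplings. The dipolar gas enters only through its dipole moment and its compressibility.

The ring-diagram stability condition of Ref. [9] becomes asymptotically exact once that compressibility is inserted, as in Eq. (12). The ring-diagram zero sound does not survive. The actual mode is slower than $v_{2F}$, is anisotropic at order $a_s^2$, and slows down as $|a_s|$ grows. It keeps a finite distance from the continuum and a finite weight, and it does not soften at the instability.

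These results have the following limits.

- The reduction in Sec. II is an order-by-order argument, and we have not proved convergence of the diagrammatic series.
- The neglected diagrams are of relative order $r_m^{2/5}$ up to logarithms. This is about 0.26 for Er-Li, so sizable corrections are expected there. The theory does not apply to Dy-Yb.
- The sound is undamped in the long-wavelength limit. At finite $q$, the frequency dependence of $W$ gives a relative width of order $\omega/\omega_h$.
- As in Ref. [9], pairing is neglected. Frequencies must lie below $\omega_h$ and above any pairing gap, a window that can narrow near the instability.
- Equation (12) is a condition of local stability. A first-order phase separation [22] may occur earlier, in which case the homogeneous state is metastable.
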